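\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbf U}
\newcommand{\A}{\mathbf A}
\newcommand{\HH}{\mathbf H}
\newcommand{\s}{\mathbf s}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\mathsf e}
\newcommand{\f}{\mathsf f}
\newcommand{\one}{\mathbf 1}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
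\newcommand{\hgl}{\widehat{\mathfrak{gl}}}
\newcommand{\ket}[1]{\vert #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Structure of the Fock spaces of the circle quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sala and Schiffmann defined an action of the circle quantum group on a Fock space spanned by real pyramids, and left the structure of this representation open. We determine all its submodules and endomorphisms. We also construct Fock spaces of every level $\ell$, with real multicharge. We show that they are injective and cogenerate the category of integrable representations satisfying a boundedness condition and a large annihilator condition. The representations of finite length in this category are dual to the nilpotent representations of parahoric subalgebras of quantum affine $\mathfrak{gl}_\ell$.
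\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\K$ be $\Q$ or $\R$, and let $S^1_\K=\K/\Z$. The \emph{circle quantum group} $\U=\U_v(\mathfrak{sl}(S^1_\K))$ of Sala and Schiffmann \cite{SS1} is a colimit of quantum affine algebras of type $A$, in which simple roots are subdivided indefinitely. In \cite{SS2} they let $\U$ act on a Fock space $\F_\K$ with a basis of \emph{pyramids}. They prove that the irreducible submodule $L$ generated by the vacuum is proper, and that the vacuum is the only highest weight vector up to scalars. They postpone two questions: the structure of $\F_\K$, and the construction of higher level Fock spaces involving different fundamental weights. This article addresses both.

We first recall the situation in finite rank. The level one Fock space of $\U_v(\hsl_N)$ is the tensor product of the basic representation and the Fock space of a Heisenberg algebra \cite{KMS}. At level $\ell$ the Fock spaces are again semisimple, and the multiplicity spaces are irreducible representations of quantum affine $\mathfrak{gl}_\ell$ of level $N$ \cite{TU,U}. We shall see that a parahoric subalgebra of this second algebra survives in the colimit. Semisimplicity is lost, and the parahoric subalgebra controls all the extensions that appear.

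\subsection{Main results}

We work over the field $\Bbbk=\Q(v^{1/2})$. At level one the answer is as follows.

\begin{theorem*}[cf.\ Corollary~\ref{cor:one}]
There are commuting endomorphisms $z_1,z_2,\dots$ of the $\U$-module $\F_\K$ such that
\[
\End_\U(\F_\K)=\Bbbk[[z_1,z_2,\dots]],\qquad L=\bigcap_k\ker z_k .
\]
The lattice of submodules of $\F_\K$ is isomorphic to the lattice of subspaces of $\Bbbk[x_1,x_2,\dots]$ stable under all partial derivatives. Every simple subquotient of $\F_\K$ is isomorphic to $L$. The module $\F_\K$ is indecomposable, has socle $L$, and has no simple quotient.
\end{theorem*}

For the general case, fix a \emph{multicharge} $\s$, that is, real numbers $s_1\ge\dots\ge s_\ell>s_1-1$. Let $\A$ be the parahoric subalgebra of quantum affine $\mathfrak{gl}_\ell$ whose Levi factor has one block for each group of equal $s_j$ (Definition~\ref{def:A}). Let $\N_\s$ be the category of its finite-dimensional nilpotent modules.

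\begin{theorem*}[cf.\ Theorem~\ref{thm:action}]
For every multicharge there is an explicit Fock space $\F=\bigoplus_{\nu\in\Z^\ell}\F[\nu]$ with commuting actions of $\U$ and $\A$. The summand $\F[0]$ has a basis of $\ell$-tuples of pyramids centred at $s_1,\dots,s_\ell$. For $\s=(0)$ it is $\F_\K$.
\end{theorem*}

Every nontrivial irreducible integrable highest weight module of $\U$ occurs in one of these spaces (Remark~\ref{rem:hw}). Our main theorem describes intrinsically which modules can be built from them. We call a $\U$-module \emph{tame} if it is integrable, has locally bounded weights, and satisfies a large annihilator condition (Definition~\ref{def:tame}). Up to trivial modules, tame modules decompose into categories $\T_\s$, one for each finite nonempty multiset of points of $\R/\Z$.

\begin{theorem*}[cf.\ Theorem~\ref{thm:main}]
Every finitely generated module in $\T_\s$ has finite length. The Fock space $\F$ is injective in $\T_\s$, and every module in $\T_\s$ embeds in a direct sum of copies of $\F$. The functors $\Hom_\U(-,\F)$ and $\Hom_\A(-,\F)$ are quasi-inverse anti-equivalences between the modules of finite length in $\T_\s$ and $\N_\s$.
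\end{theorem*}

This gives the simple tame modules, their injective hulls, and the submodules and endomorphisms of all the Fock spaces. In particular, $\F_\K$ is the injective hull of $L$. The large annihilator condition cannot be omitted (Remark~\ref{rem:sharp}).

\subsection{Relation with earlier work}

The closest work is \cite{SS2}, and we know of no later treatment of the two questions above. Our argument in Section~\ref{ss:socle} develops the proof given there that the vacuum is the only highest weight vector. The problem of a highest weight theory for continuum algebras is raised in \cite{ASS}.

Our finite rank input is level-rank duality. It is due to Frenkel \cite{Fr}, and in the quantum case to Kashiwara--Miwa--Stern \cite{KMS}, Takemura--Uglov \cite{TU} and Uglov \cite{U}. The higher level action we start from is that of \cite{JMMO}. For the circle we extend this action, and do not use the coproduct of $\U$. Inserting a runner in an abacus is a familiar device in the study of canonical bases \cite{JM,CM,Qin}. The corresponding maps of quantum groups are edge contractions in the sense of \cite{Li}.

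The large annihilator condition comes from the theory of tensor modules over $\mathfrak{sl}(\infty)$ \cite{DPS,PS}; see also \cite{SaSn,HPS}. We borrow from that theory the idea of obtaining injective objects as the large annihilator part of a dual module.

\subsection{Outline}

Section~\ref{s:conf} introduces configurations, which generalize tuples of pyramids. Section~\ref{s:rec} recalls the finite rank theory. The two actions on $\F$ are constructed in Section~\ref{s:action}, and the socle of $\F$ is computed in Section~\ref{s:socle}. Section~\ref{s:tame} proves the main theorem and its corollaries.

\subsection*{Notation and convention}

We put $t=-v^{-1}$ and $[n]_t=(t^n-t^{-n})/(t-t^{-1})$. An interval of $S^1_\K$ is written as the image of an interval $[a,b[$ with $a,b\in\K$. It is \emph{strict} if $b-a<1$. We denote by $\one_J$ the characteristic function of $J$.

\section{Configurations and pyramids}\label{s:conf}

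\subsection{Grids and cuts}

A \emph{grid} is a subset $S\subset\K$, stable under integer translations, such that $|S|:=\#(S/\Z)$ is finite and at least $3$. An interval $[a,b[$ is \emph{elementary} for $S$ if $a,b$ are consecutive points of $S$. ``For large $S$'' means ``for all grids containing some fixed grid''.

Fix a multicharge $\s$ and extend it to all $j\in\Z$ by $s_{j+\ell}=s_j-1$. The numbers $s_j$ are the \emph{cuts}, and the nonempty intervals $]s_{j+1},s_j[$ are the \emph{arcs}. Set
\[
I=\{1\le j\le\ell\mid s_j=s_{j+1}\},\qquad r(x)=\max\{j\mid x\le s_j\},\qquad N_j(S)=\#(S\,\cap\,]s_{j+1},s_j]).
\]
Note that $\ell\notin I$. We fix a point $y_0\in\,]s_{\ell+1},s_\ell[$.

\subsection{Configurations}

\begin{definition}
The \emph{vacuum} is the function $\xi_0(x,j)=\delta_{x\le s_j}$ on $\K\times\Z$. A \emph{configuration} is a function $\xi\colon\K\times\Z\to\{0,1\}$ which satisfies $\xi(x+1,j)=\xi(x,j+\ell)$ and differs from $\xi_0$ at finitely many sites $(x,j)$ with $1\le j\le\ell$.
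\end{definition}

We say that $\xi$ has a \emph{bead}, resp.\ a \emph{hole}, in \emph{column} $x$ and \emph{row} $j$ if $\xi(x,j)=1$, resp.\ $0$. Beads are always moved periodically. In the vacuum, the beads of column $x$ fill the rows $j\le r(x)$. A configuration is \emph{supported on $S$} if its columns outside $S$ are those of the vacuum.

The \emph{charge} $\nu\in\Z^\ell$, the \emph{content} $n$ and the \emph{weight} $\omega$ of $\xi$ are given by
\begin{equation}\label{eq:weight}
\nu_j=\sum_x(\xi-\xi_0)(x,j),\qquad n_x=\sum_j(\xi-\xi_0)(x,j),\qquad \omega([a,b[)=r(a)-r(b)+n_a-n_b .
\end{equation}
The function $n$ is periodic and finitely supported modulo $\Z$, so it is determined by $\omega$. For $y\in\R$ put
\[
p_j(y)=\begin{cases}\#\{x\le y\mid\xi(x,j)=0\}&\text{if }y\le s_j,\\ \#\{x>y\mid\xi(x,j)=1\}&\text{if }y>s_j,\end{cases}
\qquad\quad \bar p(y)=\sum_{j\in\Z}p_j(y).
\]
In charge $0$, the map $\xi\mapsto(p_1,\dots,p_\ell)$ identifies configurations with $\ell$-tuples of pyramids in the sense of \cite{SS2}, the $j$-th being centred at $s_j$. The function $\bar p$ is periodic and nonnegative. The \emph{degree} and the \emph{energy} of $\xi$ are
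\[
d=\bar p(y_0),\qquad \varepsilon=\sum_{y_0<a\le y_0+1}\ \sum_{j\in\Z}j\,(\xi-\xi_0)(a,j).
\]

\begin{lemma}\label{lem:comb}
\begin{enumerate}
\item[(a)] Moving a bead in row $j$ from $a$ to $b>a$ adds $\one_{[a,b[}$ to $p_j$.
\item[(b)] Let $\ell\ge2$, and move a bead from $(x,j+1)$ to $(x,j)$. If $y\notin\,]s_{j+1},s_j]$, then $p_j(y)+p_{j+1}(y)$ is unchanged. Otherwise exactly one of $p_j(y)$, $p_{j+1}(y)$ changes, and it drops by $1$. It is the first if $x\le y$ and the second if $x>y$.
\item[(c)] The function $\bar p-d$ depends only on the charge and the content, and $\varepsilon=\ell d+\sum_{j=1}^\ell j\nu_j$.
\item[(d)] Only finitely many configurations supported on a given grid have degree at most $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate. Counting the contribution of each site where $\xi\ne\xi_0$ gives
\[
\bar p(y)=\sum_{j=1}^\ell\sum_x(\xi-\xi_0)(x,j)\,\bigl(\lceil x-y\rceil-\lfloor s_j-y\rfloor-1\bigr),
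\]
where every term is nonnegative. The function $\lceil x-y\rceil-\lceil x-y_0\rceil$ is periodic in $x$, and $\lfloor s_j-y_0\rfloor=0$ for $1\le j\le\ell$. This gives (c) and (d).
\end{proof}

\subsection{Ground states}

A configuration is \emph{flush} if in each column all beads lie in lower rows than all holes. For a given content there is exactly one flush configuration, and it is the unique one of minimal energy.

For $\mu\in\Z^\ell$, let $\xi_{S,\mu}$ be the configuration of charge $\mu$, supported on $S$, in each row of which the beads form an initial segment of $S$. It is flush if and only if
\begin{equation}\label{eq:lambda}
\lambda_j:=N_j(S)+\mu_j-\mu_{j+1}\ge0\qquad(1\le j\le\ell,\ \mu_{\ell+1}=\mu_1).
\end{equation}
Let $P_S$ be the set of these $\mu$, and let
\[
P=\{\mu\in\Z^\ell\mid\mu_j\ge\mu_{j+1}\text{ for all }j\in I\}\supset P_S .
\]
Given $\mu\in P$, for large $S$ we have $\mu\in P_S$ and $\xi_{S,\mu}$ has degree $0$.

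\section{Recollections on the standard Fock spaces}\label{s:rec}

\subsection{The circle quantum group}

For a grid $S$, let $\U_S$ be the quantum affine algebra $\U_v(\hsl_{|S|})$ without degree operator. We index its Chevalley generators $E_J,F_J,K_J^{\pm1}$ by the elementary intervals of $S$ modulo $\Z$. When a point $c$ is added to the grid, an interval $J=[a,b[$ splits into $J_1=[a,c[$ and $J_2=[c,b[$. The join relations
\begin{equation}\label{eq:join}
E_J=v^{1/2}E_{J_1}E_{J_2}-v^{-1/2}E_{J_2}E_{J_1},\quad F_J=v^{-1/2}F_{J_2}F_{J_1}-v^{1/2}F_{J_1}F_{J_2},\quad K_J=K_{J_1}K_{J_2}
\end{equation}
define homomorphisms $\U_S\to\U_{S'}$ for $S\subset S'$, and $\U=\varinjlim\U_S$; see \cite{SS1} and \cite[\S1]{SS2}.

\begin{lemma}\label{lem:ss}
Let $M$ be an integrable $\U_S$-module in which each vector is killed by all sufficiently long monomials in the $E_J$. Then $M$ is a direct sum of irreducible highest weight modules.
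\end{lemma}

\begin{proof}
For the algebra with degree operator this is \cite[Corollary~6.2.3]{Lu}. That algebra acts on $M[\zeta^{\pm1}]$ if we multiply one pair $E_J,F_J$ by $\zeta,\zeta^{-1}$. The irreducible summands remain irreducible over $\U_S$, and $M$ is a quotient of $M[\zeta^{\pm1}]$.
\end{proof}

\subsection{Level-rank duality}

Let $\F_S$ have basis $\ket\xi_S$, where $\xi$ runs over the configurations supported on $S$. For an elementary interval $J=[a,b[$ put $h_i=\xi(a,i)-\xi(b,i)$, and let $\xi^{J,j}$ be obtained by exchanging the sites $(a,j)$ and $(b,j)$. Let $K_J$ act on $\ket\xi_S$ by $v^{\omega(J)}$, and set
\begin{equation}\label{eq:hor}
E_J\ket\xi_S=\sum_{j:\,h_j=-1}v^{-\sum_{i<j}h_i}\ket{\xi^{J,j}}_S,\qquad
F_J\ket\xi_S=\sum_{j:\,h_j=1}v^{\sum_{i>j}h_i}\ket{\xi^{J,j}}_S .
\end{equation}
Suppose that $\ell\ge2$ and $1\le j\le\ell$. For $x\in S$ put $\dot h_x=\xi(x,j)-\xi(x,j+1)$, and let $\xi^{j,x}$ be obtained by exchanging $(x,j)$ and $(x,j+1)$. Let $\dot k_j$ act by $t^{N_j(S)+\nu_j-\nu_{j+1}}$, and set
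\[
\dot e_j\ket\xi_S=\sum_{x:\,\dot h_x=-1}t^{-\sum_{y<x}\dot h_y}\ket{\xi^{j,x}}_S,\qquad
\dot f_j\ket\xi_S=\sum_{x:\,\dot h_x=1}t^{\sum_{y>x}\dot h_y}\ket{\xi^{j,x}}_S .
\]
For $\ell=1$, the dotted operators and all statements about them are to be omitted.

\begin{theorem}[{\cite[Theorem~2.1 and \S4]{U}; \cite{KMS} for $\ell=1$}]\label{thm:U}
These formulas define commuting integrable actions of $\U_S$ and $\U_t(\hsl_\ell)$ on $\F_S$. Both commute with operators $B_k$, $k\in\Z\setminus\{0\}$, which preserve charge and content and lower the degree by $k$. The commutator $[B_k,B_{k'}]$ is a nonzero scalar if $k+k'=0$, and is zero otherwise. The vectors $\ket{\xi_{S,\mu}}_S$, $\mu\in P_S$, are highest weight vectors for all three actions, and
\[
\F_S=\bigoplus_{\mu\in P_S}L_S(\mu)\otimes W_S(\mu).
\]
Here $L_S(\mu)=\U_S\ket{\xi_{S,\mu}}_S$ is irreducible. The space $W_S(\mu)$ is the tensor product of $\Bbbk[B_{-1},B_{-2},\dots]$ and the irreducible $\U_t(\hsl_\ell)$-module of highest weight \eqref{eq:lambda}.
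\end{theorem}

In particular, $L_S(\mu)$ is the space of vectors of charge $\mu$ killed by all $\dot e_j$ and all $B_k$ with $k>0$.

We also use the classical form of this theorem \cite{Fr}. The fermionic Fock space $\F^1_S$, which has the same basis, decomposes as $\bigoplus_{\mu\in P_S}L^1_S(\mu)\otimes W^1_S(\mu)$ under $\hsl_{|S|}\oplus\hgl_\ell$. The factors are irreducible, with the same highest weights as above.

\subsection{Wedges}\label{ss:wedge}

Represent the sites of $S$ by pairs $\sigma=(a,j)$ with $a\in S\,\cap\,]y_0,y_0+1]$ and $j\in\Z$. Number these columns $1,\dots,|S|$ from left to right, and order the sites by the \emph{label} $a+|S|(j-1)$. This label is the index used in \cite{U}, where $q=v$.

The vector $\ket\xi_S$ is the decreasing semi-infinite wedge of the symbols $u_\sigma$, where $\sigma$ runs over the beads. The operator $B_k$ acts on finite and semi-infinite wedges as the derivation $u_{(a,j)}\mapsto u_{(a,j-k\ell)}$. Wedges are straightened by the rules of \cite[Proposition~3.16]{U}. We need only the following features of these rules. We have $u_\sigma\wedge u_\sigma=0$, and for $\sigma<\tau$
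\begin{equation}\label{eq:str}
u_\sigma\wedge u_\tau=\kappa\,u_\tau\wedge u_\sigma+\sum_{\sigma<\sigma'<\tau'<\tau}\kappa_{\sigma'\tau'}\,u_{\tau'}\wedge u_{\sigma'} .
\end{equation}
\begin{enumerate}
\item[(W1)] All terms have the same pair of columns and the same sum of rows.
\item[(W2)] The coefficients depend only on the rows and on the relative order of the two columns. In particular they do not change when the grid is enlarged.
\item[(W3)] If $\sigma,\tau$ lie in different columns, then $\kappa=-v^{-1}$ when their rows are congruent modulo $\ell$, and $\kappa=1$ otherwise.
\end{enumerate}
By (W1), straightening preserves content and energy. Hence:
\begin{enumerate}
\item[(W4)] A semi-infinite wedge vanishes if its energy is less than that of the flush configuration with the same content.
\end{enumerate}

\section{Higher level Fock spaces of the circle quantum group}\label{s:action}

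\subsection{Inserting a column}

For $c\in\K$ put
\[
\theta(c,j)=\begin{cases}-v^{1/2}&\text{if }c\le s_j,\\ v^{-1/2}&\text{if }c>s_j,\end{cases}\qquad\quad
\gamma_c(\xi)=\prod_{j\in\Z}\theta(c,j)^{p_j(c)} .
\]
The product is finite and depends only on $c$ modulo $\Z$.

\begin{proposition}\label{prop:insert}
Let $c\notin S$ and $S'=S\cup(c+\Z)$. Define $\iota\colon\F_S\to\F_{S'}$ by $\iota\ket\xi_S=\gamma_c(\xi)\ket\xi_{S'}$. Then:
\begin{enumerate}
\item[(i)] $\iota$ is $\U_S$-linear;
\item[(ii)] $\dot e_j\iota=(-v^{1/2})^{N_j(S')-N_j(S)}\,\iota\dot e_j$ for all $j$, and $\dot f_j\iota=\iota\dot f_j$ for $j\in I$;
\item[(iii)] $B_k\iota=v^{-k/2}\,\iota B_k$ for $k>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Only the elementary interval $J=[a,b[$ containing $c$ needs attention. Write $E_1,E_2$, etc., for the generators attached to $[a,c[$ and $[c,b[$. By \eqref{eq:hor}, they act on the tensor product of the rows, taken in increasing order, through the coproduct
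\[
\Delta E_i=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad\Delta F_i=F_i\otimes K_i+1\otimes F_i .
\]
From \eqref{eq:join} we get
\begin{align*}
\Delta E_J&=E_J\otimes1+K_J^{-1}\otimes E_J+(v^{3/2}-v^{-1/2})\,E_2K_1^{-1}\otimes E_1,\\
\Delta F_J&=F_J\otimes K_J+1\otimes F_J+(v^{-1/2}-v^{3/2})\,F_1\otimes F_2K_1 .
\end{align*}
A term involving two different rows therefore fills a site of column $c$ and empties a higher site of that column. It vanishes when column $c$ is that of the vacuum.

In a single row $j$, the element $F_J$ moves a bead from $a$ to $b$. The coefficient is $-v^{1/2}$ if $(c,j)$ is a bead and $v^{-1/2}$ if it is a hole, so it equals $\theta(c,j)$. Similarly $E_J$ moves a bead from $b$ to $a$ with coefficient $\theta(c,j)^{-1}$. By Lemma~\ref{lem:comb}(a), these are the factors by which $\gamma_c$ changes.

(ii) For $y\in c+\Z$ we have $\dot h_y=1$ if $y\in\,]s_{j+1},s_j]$, and $\dot h_y=0$ otherwise. So $\dot e_j$ moves no bead in these columns, and neither does $\dot f_j$ for $j\in I$. By periodicity,
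\[
\gamma_c(\xi)=\prod_{i=j}^{j+\ell-1}\ \prod_{y\in c+\Z}\theta(y,i)^{p_i(y)} .
\]
Suppose that $c+\Z$ misses $]s_{j+1},s_j]$. Then the coefficients of $\dot e_j$ and $\dot f_j$ are the same for $S$ and $S'$, and these operators preserve $\gamma_c$ by Lemma~\ref{lem:comb}(b).

Otherwise there is exactly one $y\in c+\Z$ in that interval. Consider the term of $\dot e_j$ which moves a bead in column $x$. If $x<y$, its coefficient is the same for $S'$ as for $S$, and the move multiplies $\gamma_c$ by $-v^{-1/2}$. If $x>y$, its coefficient is multiplied by $t^{-1}=-v$, and the move multiplies $\gamma_c$ by $v^{1/2}$. In both cases the ratio is $-v^{1/2}$.

(iii) Assume $y_0<c\le y_0+1$, and fix an integer $R\le r(c)$. Let $\Theta$, resp.\ $\Theta'$, be the decreasing wedge of all sites of $S$, resp.\ $S'$, in rows $<R$. Put $C=u_{(c,r(c))}\wedge\dots\wedge u_{(c,R)}$. Consider the span of the vectors $w\wedge\Theta$, where $w$ is a decreasing finite wedge of sites of $S$ in rows $\ge R$. These spans exhaust $\F_S$ as $R\to-\infty$. On such a span define
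\[
\iota'(w\wedge\Theta)=w\wedge C\wedge\Theta' .
\]

We first show that $B_k\iota'=\iota'B_k$. By (W4), $B_k$ kills $\Theta$ and $C\wedge\Theta'$. By (W2), the straightening of $B_k(w)$ is the same for both grids. A decreasing term of $B_k(w)$ whose last factor $u_\sigma$ lies in a row $<R$ contributes nothing on either side, because $u_\sigma\wedge\Theta=0$ and $u_\sigma\wedge C\wedge\Theta'=0$ by (W4). The other terms correspond under $\iota'$.

Next we compute $\iota'$. Let $\sigma$ be a site of $S$ in a row $\ge R$, and let $C'$ be the initial part of $C$ formed by the sites greater than $\sigma$. By \eqref{eq:str} and (W1), a decreasing wedge occurring in $u_\sigma\wedge C'$ has as many sites in column $c$ as $C'$ does, all between $\sigma$ and $(c,r(c))$. These must be the sites of $C'$, and the remaining site is then $\sigma$. The non-leading terms of \eqref{eq:str} strictly lower the sum of the squares of the labels, so they cannot contribute to this wedge. By (W3),
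\[
u_\sigma\wedge C'=(-v^{-1})^{g}\,C'\wedge u_\sigma ,
\]
where $g$ counts the sites of $C'$ whose row is congruent to that of $\sigma$ modulo $\ell$.

Apply this to the factors of $w$, from the last to the first. A site $(c,i)$ of $C$ is counted once for each bead of $w$ lying to the left of $c$ in row $i$, after using periodicity. The number of these beads is a constant minus $p_i(c)$. Also $p_i(c)=0$ for $i<R$. Hence, up to a factor independent of $\xi$,
\[
\iota'\ket\xi_S=(-v)^{\sum_{i\le r(c)}p_i(c)}\ket\xi_{S'}=v^{\bar p(c)/2}\,\iota\ket\xi_S .
\]
By Lemma~\ref{lem:comb}(c), $B_k$ lowers $\bar p(c)$ by $k$. This proves (iii).
\end{proof}

\subsection{The two actions}

\begin{definition}\label{def:A}
Let $\epsilon_1,\dots,\epsilon_\ell$ be the standard basis of $\Z^\ell$, and put $\alpha_j=\epsilon_j-\epsilon_{j+1}$, with indices modulo $\ell$. An \emph{$\A$-module} is a space $V=\bigoplus_{\nu\in\Z^\ell}V[\nu]$ with operators $\e_j$ ($1\le j\le\ell$), $\f_j$ ($j\in I$) and $z_k$ ($k\ge1$), of charges $\alpha_j$, $-\alpha_j$ and $0$, subject to the following relations. The $\e_j$, and likewise the $\f_j$, satisfy the Serre relations of $\U_t(\hsl_\ell)$. The $z_k$ commute with all the operators. Finally,
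\[
[\e_i,\f_j]=\delta_{ij}\,[\nu_j-\nu_{j+1}]_t\quad\text{on }V[\nu].
\]
We write $\A$ for the corresponding algebra with idempotents $1_\nu$. For $\ell=1$ only the $z_k$ are present.
\end{definition}

The operators $\e_j,\f_j$ with $j\in I$ generate the \emph{Levi subalgebra}. Let
\[
\HH=\U_t^+(\hsl_\ell)\otimes\Bbbk[z_1,z_2,\dots]=\bigoplus_{n\ge0}\HH_n ,
\]
with $\e_j\in\HH_1$ and $z_k\in\HH_{k\ell}$. By \cite{Sc}, $\HH$ is the Hall algebra of the cyclic quiver with $\ell$ vertices. We denote by $\N_\s$ the category of finite-dimensional $\A$-modules killed by $\HH_{>n}$ for some $n$.

By Proposition~\ref{prop:insert}, the operators
\[
\e_j=(-v^{1/2})^{-N_j(S)}\dot e_j,\qquad\f_j=\dot f_j\ \ (j\in I),\qquad z_k=v^{k|S|/2}B_k\ \ (k\ge1)
\]
commute with the maps $\iota$. The factors $\gamma_c$ do not depend on the grid, so these maps form a direct system. Put $\F=\varinjlim\F_S$. It has the basis
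\[
\ket\xi=\prod_{c\in S/\Z}\gamma_c(\xi)\,\ket\xi_S ,
\]
where $S$ is any grid supporting $\xi$. We write $\F[\nu]$ for the part of charge $\nu$. Subscripts $\omega,d$ denote the part of weight $\omega$ and degree $d$.

\begin{theorem}\label{thm:action}
The space $\F$ carries commuting actions of $\U$ and $\A$. If $J=[a,b[$ is elementary for a grid supporting $\xi$, then $K_J\ket\xi=v^{\omega(J)}\ket\xi$ and
\begin{equation}\label{eq:action}
E_J\ket\xi=\sum_{j:\,h_j=-1}\theta(a,j)\,v^{-\sum_{i<j}h_i}\ket{\xi^{J,j}},\qquad
F_J\ket\xi=\sum_{j:\,h_j=1}\theta(a,j)^{-1}v^{\sum_{i>j}h_i}\ket{\xi^{J,j}} .
\end{equation}
As an $\A$-module, $\F$ is a union of objects of $\N_\s$.
\end{theorem}

\begin{proof}
The actions exist by Theorem~\ref{thm:U} and Proposition~\ref{prop:insert}. The formulas follow from \eqref{eq:hor} and Lemma~\ref{lem:comb}(a). The generators of $\A$ preserve $\F_S$ and do not raise the degree, and $\HH_n$ lowers the energy by $n$. The last assertion now follows from Lemma~\ref{lem:comb}(d).
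\end{proof}

\begin{remark}
Let $\s=(0)$. The action in \cite{SS2} is obtained by folding an action of the line quantum group.\footnote{We keep the constant factors $v^{1/2}$ and $-v^{1/2}$ of the line action. They are not displayed in the folded formulas of \cite[Theorem~6.1]{SS2}, but the relation for $[E_J,F_J]$ requires them.} Suppose that $J$ is elementary for a grid containing $0$ and the jumps of a pyramid $p$. Then folding gives \eqref{eq:action}, except that the translate of $J$ starting at $0$ has $v^{-1/2}$ in place of $\theta=-v^{1/2}$. Hence $\ket p\mapsto(-v)^{-p(0)}\ket\xi$ is an isomorphism $\F_\K\simeq\F[0]$.
\end{remark}

\section{The socle of the Fock space}\label{s:socle}

\subsection{An exact functor}

For $\mu\in P$, let $V(\mu)$ be the irreducible Levi module of highest weight $\mu$. It is an object of $\N_\s$ on which the $z_k$, and the $\e_j$ with $j\notin I$, act by zero. Every nonzero object of $\N_\s$ contains a nonzero vector of pure charge killed by $\HH_{>0}$, and such a vector generates some $V(\mu)$. So the $V(\mu)$ are the simple objects of $\N_\s$.

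For $V\in\N_\s$, consider the $\U$-module $\Phi(V)=\Hom_\A(V,\F)$. Put $L(\mu)=\Phi(V(\mu))$. This is the space of vectors of $\F[\mu]$ killed by $\HH_{>0}$. By Theorem~\ref{thm:U}, $L(\mu)\cap\F_S=L_S(\mu)$ whenever $\mu\in P_S$. Therefore $L(\mu)$ is a simple $\U$-module.

\begin{proposition}\label{prop:exact}
The functor $\Phi$ is exact. In particular, $\F$ is a union of $\U$-modules of finite length whose composition factors are among the $L(\mu)$.
\end{proposition}

\begin{proof}
Fix $V\in\N_\s$. We claim that, for large $S$ and all $\mu\in P_S$,
\begin{equation}\label{eq:mult}
\dim\Hom_\A(V,W_S(\mu))=[V:V(\mu)] .
\end{equation}
Let $\pi$ be the coordinate of the highest weight vector of $W_S(\mu)$. We use the usual presentation of an irreducible integrable highest weight module \cite[3.5.6, 6.2.3]{Lu} and the Heisenberg relations. They show that $w\mapsto(h\mapsto\pi(hw))$ identifies $W_S(\mu)$ with the graded dual of $\HH/\sum_j\e_j^{\lambda_j+1}\HH$. So the charge-preserving $\HH$-linear maps $V\to W_S(\mu)$ correspond to the linear forms on
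\[
V[\mu]\Big/\sum_j\e_j^{\lambda_j+1}V[\mu-(\lambda_j+1)\alpha_j] .
\]
These maps also commute with the $\f_j$. Indeed, a weight-preserving map between locally finite $\U_t(\mathfrak{sl}_2)$-modules which commutes with $e$ is a module map.

If $V[\mu]=0$, both sides of \eqref{eq:mult} vanish. For the finitely many other $\mu$ and for $j\notin I$, the number $\lambda_j$ tends to infinity with $S$, so eventually $\e_j^{\lambda_j+1}V=0$. Only the terms with $j\in I$ remain, and for these $\lambda_j=\mu_j-\mu_{j+1}$. The same argument for the Levi subalgebra identifies the resulting linear forms with the Levi homomorphisms $V\to V(\mu)$. Since $V$ is semisimple over the Levi subalgebra, \eqref{eq:mult} follows.

The functor $\Hom_\A(-,W_S(\mu))$ is left exact, and the right side of \eqref{eq:mult} is additive. So a given short exact sequence remains exact under $\Hom_\A(-,\F_S)$ for large $S$, and hence under $\Phi$. Finally, a vector $w\in\F$ lies in the image of the evaluation map $\Phi(V)\otimes V\to\F$ for $V=\A w$.
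\end{proof}

\subsection{Propagation of vacuum columns}\label{ss:socle}

The \emph{configurations of} a vector $w\in\F$ are those occurring in $w$ with nonzero coefficient.

\begin{lemma}\label{lem:prop}
Let $w\in\F_S$, and let $J=[a,b[$ be elementary for $S$ with $E_Jw=0$.
\begin{enumerate}
\item[(i)] If $(a,j)$ is a hole in all configurations of $w$, then so is $(b,j)$.
\item[(ii)] If $(b,j)$ is a bead in all configurations of $w$, then so is $(a,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), the terms of $E_Jw$ with a bead at $(a,j)$ can only come from the move in row $j$. This move is injective on configurations and has nonzero coefficients, so no cancellation is possible. In case (ii), argue in the same way with the terms having a hole at $(b,j)$.
\end{proof}

\begin{lemma}\label{lem:supp}
Let $w\in\F$, and suppose that $c\in\K$ is not a cut. Then column $c$ is that of the vacuum in all configurations of $w$ if and only if $E_Jw=0$ for all $J$ in some neighbourhood of $c$.
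\end{lemma}

\begin{proof}
For $x\ne c$ close to $c$, column $x$ is that of the vacuum in all configurations of $w$, and $r(x)=r(c)$. If column $c$ is also that of the vacuum, then all columns near $c$ agree, and the $E_J$ in question kill $w$. For the converse, take $x<c<x'$ close to $c$. Apply Lemma~\ref{lem:prop}(i) to $[x,c[$ and the rows $j>r(c)$. Apply Lemma~\ref{lem:prop}(ii) to $[c,x'[$ and the rows $j\le r(c)$.
\end{proof}

\begin{proposition}\label{prop:socle}
The modules $L(\mu)$, $\mu\in P$, are pairwise non-isomorphic. The evaluation map $V(\mu)\to\Hom_\U(L(\mu),\F)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\phi\colon L(\mu)\to\F$ be $\U$-linear. Take $S$ large, containing all the cuts which lie in $\K$. Each arc then contains a point of $S$ at which $\xi_{S,\mu}$ has a vacuum column. Choose one such point in each arc, periodically, and call these points \emph{markers}.

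Put $w=\phi\ket{\xi_{S,\mu}}$. By Lemma~\ref{lem:supp}, $w$ lies in $\F_S$ and all its configurations have vacuum columns at the markers. Moreover $E_Jw=0$ for every elementary interval $J$ of $S$.

Let $c<c'$ be consecutive markers. Apply Lemma~\ref{lem:prop} repeatedly, going right from $c$ and left from $c'$. In every configuration of $w$, the columns between $c$ and $c'$ have holes in all rows $>r(c)$ and beads in all rows $\le r(c')$. Thus row $j$ can differ from the vacuum only between the two markers adjacent to $s_j$. It follows that $\bar p$ vanishes at all markers.

Let $Z$ be the span of the configurations with $\bar p=0$ at all markers. By Lemma~\ref{lem:comb}(b),(c), the Levi subalgebra preserves $\bar p$, whereas each $z_k$ and each $\e_j$ with $j\notin I$ lowers it at some marker. So $Z$ is stable under the Levi subalgebra and is killed by the other generators. It is therefore a semisimple $\A$-module. Hence $w$, and with it the image of $\phi$, lies in the $\A$-socle $\bigoplus_{\mu'\in P}L(\mu')\otimes V(\mu')$ of $\F$.

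It remains to compute $\Hom_\U(L(\mu),L(\mu'))$. For large $S$, such a map sends $\ket{\xi_{S,\mu}}$ to a highest weight vector of $L(\mu')\cap\F_S=L_S(\mu')$, that is, to a multiple of $\ket{\xi_{S,\mu'}}$. If the map is nonzero, these two flush configurations have the same weight, so they coincide. Then $\mu=\mu'$ and the map is a scalar.
\end{proof}

For $\mu\in P$, let $\I(\mu)$ be the $\U$-module of vectors in $\F[\mu]$ killed by all $\e_j$ with $j\in I$. Decomposing $\F$ under the Levi subalgebra gives an isomorphism of $\U$-modules
\begin{equation}\label{eq:levi}
\F\simeq\bigoplus_{\mu\in P}\I(\mu)\otimes V(\mu).
\end{equation}
By Propositions~\ref{prop:exact} and~\ref{prop:socle}, every nonzero submodule of $\I(\mu)$ contains $L(\mu)$.

\section{Tame representations of the circle quantum group}\label{s:tame}

\subsection{The category}

Let $S$ be a grid. Let $J=[a,b[$ be an interval with $a,b\notin S$ which contains at most one point of $S$. Put $E_J^S=E_J$ if $J\cap S=\emptyset$, and
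\[
E_J^S=v^{-1/2}E_{[a,c[}E_{[c,b[}-v^{1/2}E_{[c,b[}E_{[a,c[}\qquad\text{if }J\cap S=\{c\}.
\]
This is \eqref{eq:join} with $v$ inverted. A vector is \emph{$S$-tame} if it is killed by all these elements. It is then $S'$-tame for every $S'\supset S$. At $v=1$ the condition says that the vector is a highest weight vector for the subalgebra attached to the complement of $S$.

\begin{definition}\label{def:tame}
A $\U$-module $M$ is \emph{tame} if the following conditions hold.
\begin{enumerate}
\item[(T1)] $M$ is a direct sum of weight spaces, on which each $K_J$ acts by $v^{\omega(J)}$ with $\omega(J)\in\Z$. All $E_J$ and $F_J$ act locally nilpotently.
\item[(T2)] For each $m\in M$ there is an integer $D$ such that $E_{J_1}\cdots E_{J_n}m=0$ whenever some point of $\R/\Z$ lies in more than $D$ of the intervals $J_i$.
\item[(T3)] Each $m\in M$ is $S$-tame for some grid $S$.
\end{enumerate}
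We denote by $\T_\s$ the category of tame modules whose weights all have the form \eqref{eq:weight}, for some periodic function $n$ finitely supported modulo $\Z$. We call $n$ the content of the weight.
\end{definition}

The category $\T_\s$ is closed under subquotients and direct sums. By Lemma~\ref{lem:ss}, a module satisfying (T1) and (T2) is semisimple over each $\U_S$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Every tame module is the direct sum of a trivial module and of modules in the categories $\T_\s$. Here $\s$ runs over representatives of the finite nonempty multisets in $\R/\Z$.
\item[(ii)] Every finitely generated module in $\T_\s$ has finite length. The simple objects of $\T_\s$ are the $L(\mu)$, $\mu\in P$.
\item[(iii)] The module $\I(\mu)$ is the injective hull of $L(\mu)$ in $\T_\s$. The Fock space $\F$ is injective in $\T_\s$, and every object of $\T_\s$ embeds in a direct sum of copies of $\F$.
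\item[(iv)] The functors $\Phi=\Hom_\A(-,\F)$ and $\Psi=\Hom_\U(-,\F)$ are quasi-inverse anti-equivalences between $\N_\s$ and the category of modules of finite length in $\T_\s$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{ss:first}--\ref{ss:end}.

\subsection{First properties}\label{ss:first}

\begin{lemma}\label{lem:Ftame}
The Fock space $\F$ belongs to $\T_\s$, and every vector of $\F_S$ is $S$-tame.
\end{lemma}

\begin{proof}
Condition (T1) follows from Theorem~\ref{thm:U}. Condition (T2) holds because $E_J$ lowers the nonnegative function $\bar p$ by $\one_J$.

Let $J=[a,b[$ with $a,b\notin S$, and work in the grid obtained by adding $a$ and $b$ to $S$. If $J\cap S=\{c\}$, then in the notation of the proof of Proposition~\ref{prop:insert}(i),
\[
\Delta E^S_J=E^S_J\otimes1+K_J^{-1}\otimes E^S_J+(v^{-1/2}-v^{3/2})\,E_1K_2^{-1}\otimes E_2 .
\]
So a nonzero term of $E_J^S\ket\xi$ requires a hole $(a,i)$ and a bead $(b,j)$ with $i\le j$. The same is true if $J\cap S=\emptyset$. For $\xi$ supported on $S$ this would give $i>r(a)\ge r(b)\ge j$, a contradiction.
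\end{proof}

Call a grid $T$ \emph{transverse} to $S$ if it is disjoint from $S$ and meets every elementary interval of $S$. The grids $S'=S\cup T$ obtained in this way are cofinal. Conjugate the map $\U_T\to\U_{S'}$ by the bar involutions, which fix the Chevalley generators $E_J,F_J$ and invert $v^{1/2}$ and $K_J$. The result is a \emph{twisted} homomorphism $\U_T\to\U_{S'}$. It sends $E_J$ to $E_J^S$ and $K_J$ to $K_J$.

An integrable highest weight $\U_{S'}$-module is integrable for the twisted action of $\U_T$. Indeed, the generators act by elements whose degrees are real roots, and real root strings of weights are finite.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $m\ne0$ be an $S$-tame vector of weight $\omega$ in a tame module. It is a highest weight vector for the twisted action of every transverse $\U_T$. So $\omega(J)\ge0$ whenever the endpoints of $J$ are outside $S$.

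Write $\omega([a,b[)=g(a)-g(b)$ with $g\colon\K\to\Z$. Then $g$ is non-increasing outside $S$, and $g(x+1)=g(x)-\ell$ with $\ell=\omega(S^1_\K)\ge0$. If $\ell\ge1$, put
\[
s_j=\sup\{x\in\K\setminus S\mid g(x)\ge j\}.
\]
After adding a constant to $g$, these numbers form a multicharge. We have $g=r$ away from $S$ and the cuts, so $\omega$ has the form \eqref{eq:weight}.

The multiset of cuts modulo $\Z$ is determined by $\omega$, and it does not change when a root is added to $\omega$. This gives the decomposition. The summand with $\ell=0$ is trivial by Lemma~\ref{lem:ss}.
\end{proof}

\begin{remark}\label{rem:hw}
Let $\omega\ne0$ be any dominant integral weight, so that $g$ is non-increasing on all of $\K$. The configuration $\xi(x,j)=\delta_{j\le g(x)}$ is flush, and its $j$-th row is $\{x\le s_j\}$ or $\{x<s_j\}$. It therefore equals $\xi_{S,\mu}$ for all large $S$, for a fixed $\mu\in\{0,-1\}^\ell$. So $L(\mu)$ is the irreducible module of highest weight $\omega$.
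\end{remark}

\subsection{A branching estimate}

Let $\omega$ be a weight whose content is supported on $S$. Let $T$ be transverse to $S$, put $S'=S\cup T$, and let $\mu\in P_{S'}$. Define the finite-dimensional spaces
\begin{align*}
X(\mu,\omega,d)&=(\I(\mu)\cap\F_S)_{\omega,d},\\
Y_T(\mu,\omega,d)&=\{w\in L_{S'}(\mu)_{\omega,d}\mid E_J^Sw=0\text{ for all $J$ elementary for }T\}.
\end{align*}

\begin{lemma}\label{lem:branch}
We have $\dim Y_T(\mu,\omega,d)\le\dim X(\mu,\omega,d)$.
\end{lemma}

\begin{proof}
We first reduce to $v=1$. The right side is the multiplicity of $V(\mu)$ in the Levi module $(\F_S)_{\omega,d}$, so it is determined by counting configurations of each charge. For the left side, consider the part of $L_{S'}(\mu)$ with a given content on $S$. Under the twisted action it is an integrable $\U_T$-module, graded by $d\ge0$, with finite-dimensional components. By Lemma~\ref{lem:ss}, the number of its highest weight vectors of each weight and degree is determined by its character. Irreducible integrable highest weight modules have their classical characters \cite[Theorem~33.1.3]{Lu}. So both sides may be computed at $v=1$.

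There $\F^1_{S'}=\F^1_S\otimes\F^1_T$. The algebra $\hsl_{|T|}$ acts on the second factor, $\hgl_\ell$ acts diagonally, and charges and degrees add. By level-rank duality, the $\hsl_{|T|}$-highest weight vectors of content zero in $\F^1_T$ form the irreducible $\hgl_\ell$-module $W=W^1_T(0)$ generated by the vacuum. So the classical analogue of $Y_T(\mu,\omega,d)$ consists of the vectors $w\in\F^1_S\otimes W$ of charge $\mu$, weight $\omega$ and degree $d$ which are killed by all $\dot e_j$ and all $B_k$ with $k>0$.

Let $w_0\in\F^1_S$ be the coefficient of the vacuum of $W$ in $w$. Suppose $w\ne0$, and take the component of $w$ in which the second factor has minimal energy. Its second factor is killed by all $\dot e_j$ and $B_k$, $k>0$, so it is a multiple of the vacuum. Thus $w\mapsto w_0$ is injective.

For $j\in I$ the operator $\dot f_j$ kills the vacuum of $W$, so the vacuum does not occur in $\dot e_jW$. The coefficient of the vacuum in $\dot e_jw=0$ is therefore $\dot e_jw_0$. Hence $w_0$ lies in the classical analogue of $X(\mu,\omega,d)$.
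\end{proof}

\subsection{Injectivity}

Let $\Omega$ be the anti-automorphism which exchanges $E_J$ and $F_J$ and inverts $K_J$ and $v^{1/2}$. It is compatible with \eqref{eq:join}, so it is defined on $\U$. Call a map \emph{antilinear} if it is semilinear for $v^{1/2}\mapsto v^{-1/2}$. Let $\widehat L(\mu)$ be the space of all antilinear forms on $L(\mu)$, with the action $(u\phi)(x)=\phi(\Omega(u)x)$.

\begin{lemma}\label{lem:dual}
The functor $\Hom_\U(-,\widehat L(\mu))$ is exact on modules satisfying \textup{(T1)} and \textup{(T2)}.
\end{lemma}

\begin{proof}
Let $R$, resp.\ $R_S$, be $L(\mu)$, resp.\ $L_S(\mu)$, made into a right module by means of $\Omega$. Then $\Hom_\U(M,\widehat L(\mu))$ is the dual of
\[
R\otimes_\U M=\varinjlim_S R_S\otimes_{\U_S}M .
\]
A short exact sequence of the modules in question splits over each $\U_S$, by Lemma~\ref{lem:ss}. So this colimit is exact in $M$.
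\end{proof}

Each $L_S(\mu)$ carries a nondegenerate form, antilinear in the first variable, with $\langle x,uy\rangle=\langle\Omega(u)x,y\rangle$. It is unique up to a scalar, and the spaces $L_S(\mu)_{\omega,d}$ are mutually orthogonal. For $S\subset S'$, the form of $L_{S'}(\mu)$ does not vanish on $L_S(\mu)$. Indeed, $\xi_{S,\mu}$ is flush, so by Lemma~\ref{lem:comb}(c) it is the only configuration with its charge, weight and degree. We may therefore normalize the forms compatibly, and we obtain an embedding $L(\mu)\subset\widehat L(\mu)$.

Let $L^\vee(\mu)\subset\widehat L(\mu)$ be the submodule spanned by the forms supported on a single space $L(\mu)_{\omega,d}$. It is graded by $(\omega,d)$. Restricting forms gives graded $\U_S$-linear maps
\[
\rho_S\colon L^\vee(\mu)\to L_S(\mu),\qquad\text{with }\rho_S\rho_{S'}=\rho_S\text{ for }S\subset S' .
\]
A vector killed by $\rho_S$ for all large $S$ is zero.

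By Lemma~\ref{lem:dual}, the embedding of $L(\mu)$ extends to a homomorphism $\I(\mu)\to\widehat L(\mu)$. Its degree-preserving component is again a homomorphism extending the embedding, and it takes values in $L^\vee(\mu)$. This component is injective, because every nonzero submodule of $\I(\mu)$ contains $L(\mu)$. From now on we use it to regard $\I(\mu)$ as a graded submodule of $L^\vee(\mu)$.

\begin{proposition}\label{prop:inj}
Let $\omega$ be a weight whose content is supported on $S$, and let $\mu\in P$.
\begin{enumerate}
\item[(i)] Fix $d$. For large transverse $T$, the map $\rho_{S\cup T}\colon X(\mu,\omega,d)\to Y_T(\mu,\omega,d)$ is bijective.
\item[(ii)] Let $\phi\in\widehat L(\mu)$ be an $S$-tame vector of weight $\omega$ which satisfies \textup{(T2)} with the bound $D$. Then $\phi\in\bigoplus_{d\le D}X(\mu,\omega,d)$.
\end{enumerate}
Consequently $\Hom_\U(-,\I(\mu))$ is exact on $\T_\s$.
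\end{proposition}

\begin{proof}
(i) The map takes values in $Y_T(\mu,\omega,d)$ by Lemma~\ref{lem:Ftame}. Since its source is finite-dimensional, it is injective for large $T$. It is then bijective by Lemma~\ref{lem:branch}.

(ii) Let $x\in L(\mu)$ have degree $d$. For large $S'$, the configuration $\xi_{S',\mu}$ has degree $0$. So $x$ is a combination of vectors $F_{J_1}\cdots F_{J_n}\ket{\xi_{S',\mu}}$ in which exactly $d$ of the $J_i$ contain $y_0$. By (T2), $\phi(x)=0$ if $d>D$. Thus $\phi=\sum_{d\le D}\phi_d$ lies in $L^\vee(\mu)$.

The elements $E_J^S$ are homogeneous, so each $\phi_d$ is $S$-tame. By (i), for large $T$ there is a unique $w\in X(\mu,\omega,d)$ with $\rho_{S\cup T}(w)=\rho_{S\cup T}(\phi_d)$. By uniqueness, $w$ does not change when $T$ is enlarged. Hence $\phi_d=w$.

By (ii), every homomorphism from an object of $\T_\s$ to $\widehat L(\mu)$ takes values in $\I(\mu)$. The last assertion now follows from Lemma~\ref{lem:dual}.
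\end{proof}

\subsection{End of the proof}\label{ss:end}

\begin{proposition}\label{prop:cogen}
Let $m\ne0$ be a weight vector of a module $M\in\T_\s$. There is a nonzero homomorphism $\U m\to\I(\mu)$ for some $\mu\in P$.
\end{proposition}

\begin{proof}
Let $\omega$ and $n$ be the weight and content of $m$, and let $D$ be as in (T2). Choose $S$ such that $m$ is $S$-tame and $n$ is supported on $S$. Put $C=D+\sum_{a\in S/\Z}|n_a|$, and consider the finite set
\[
Q=\Bigl\{\mu\in P\Bigm|\ |\mu_j|\le C\text{ for all }j,\quad\sum_j\mu_j=\sum_{a\in S/\Z}n_a\Bigr\}.
\]

\emph{Step 1.} Let $T$ be transverse to $S$, with $S'=S\cup T$ satisfying $|S'|>C$. By Lemma~\ref{lem:ss}, there is a $\U_{S'}$-linear map $\psi$ from $M$ to an irreducible integrable highest weight module with $\psi(m)\ne0$. We show that the target is $L_{S'}(\mu)$ for some $\mu\in Q$.

Some monomial $E_{J_1}\cdots E_{J_k}$ takes $\psi(m)$ to a nonzero highest weight vector. By (T2), the function $f=\sum_i\one_{J_i}$ on the circle satisfies $0\le f\le D$. The highest weight has the form \eqref{eq:weight} on $S'$, with content
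\[
n'_a=n_a+f(a)-f(a^-),
\]
where $a^-$ is the predecessor of $a$ in $S'$. Dominance says that $r(a)+n'_a$ is non-increasing on $S'$. So the flush configuration of content $n'$ is $\xi_{S',\mu}$ for some $\mu\in P_{S'}$, and the target is $L_{S'}(\mu)$. We have $\sum_j\mu_j=\sum_an'_a=\sum_an_a$.

The sum of $n'$ over at most $|S'|$ consecutive points of $S'$ is at most $C$ in absolute value. If $\mu_j>0$, flushness gives $n'_a\ge1$ at the first $\mu_j$ points $a>s_j$ of $S'$. Hence $\min(\mu_j,|S'|)\le C$, so $\mu_j\le C$. The case $\mu_j<0$ is symmetric. Thus $\mu\in Q$.

\emph{Step 2.} Take $T$ so large that, for all $\mu\in Q$, we have $\mu\in P_{S'}$, the configuration $\xi_{S',\mu}$ has degree $0$, and Proposition~\ref{prop:inj}(i) holds for all $d\le D$. Let $\mu\in Q$, and let $\psi\colon M\to L_{S'}(\mu)$ be $\U_{S'}$-linear.

The $\U_{S'}$-weight of $\psi(m)$ determines its content on $S'$ up to a constant. The condition on $\sum_j\mu_j$ forces this content to be $n$. By (T2), $\psi(m)$ has no component of degree greater than $D$. It is also killed by the $E_J^S$ with $J$ elementary for $T$. Therefore
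\[
\psi(m)\in\bigoplus_{d\le D}Y_T(\mu,\omega,d)=\rho_{S'}(X_\mu),\qquad\text{where }X_\mu=\bigoplus_{d\le D}X(\mu,\omega,d).
\]

Let $Z_T(\mu)$ be the space of $w\in X_\mu$ such that $\rho_{S'}(w)=\psi(m)$ for some $\U_{S'}$-linear $\psi$. Composing $\psi$ with the maps $\rho$ shows that $Z_T(\mu)$ decreases as $T$ grows. By Step~1, $\bigoplus_{\mu\in Q}Z_T(\mu)\ne0$. These spaces are finite-dimensional, so there are $\mu\in Q$ and $w\ne0$ with $w\in Z_T(\mu)$ for all large $T$.

If $u\in\U$ and $um=0$, then $\rho_{S'}(uw)=u\psi(m)=0$ for all large $T$, so $uw=0$. Hence $m\mapsto w$ defines the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)--(iv)]
By Propositions~\ref{prop:inj} and~\ref{prop:cogen}, the functor $\bigoplus_\mu\Hom_\U(-,\I(\mu))$ is exact on $\T_\s$ and kills no nonzero module. Let $m$ be a weight vector, with $\omega,S,D$ as above. By Proposition~\ref{prop:inj}(ii), evaluation at $m$ embeds the value of this functor on $\U m$ into $\bigoplus_{d\le D}(\F_S)_{\omega,d}$. This space is finite-dimensional, so $\U m$ has finite length. A simple object embeds in some $\I(\mu)$, so it is isomorphic to $L(\mu)$. This proves (ii).

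The module $\I(\mu)$ is injective and is an essential extension of $L(\mu)$. By (ii) the category $\T_\s$ is locally noetherian, so direct sums of injective objects are injective. By \eqref{eq:levi}, $\F$ is injective. The socle of any object is essential and embeds in a direct sum of copies of $\F$. Any extension of this embedding to the whole object is injective. This proves (iii).

Both $\Phi$ and $\Psi$ are exact, by Proposition~\ref{prop:exact} and (iii). They exchange $V(\mu)$ and $L(\mu)$, by Proposition~\ref{prop:socle}. Hence they exchange the two categories in (iv); note that $\Psi(M)$ is nilpotent because $M$ is finitely generated. The evaluation maps $V\to\Psi\Phi(V)$ and $M\to\Phi\Psi(M)$ are isomorphisms on simple objects. By induction on the length, they are isomorphisms on all objects.
\end{proof}

\subsection{Submodules and endomorphisms}

Call a left ideal $\mathfrak a\subset\A1_\nu$ \emph{open} if $\A1_\nu/\mathfrak a$ belongs to $\N_\s$. For such an ideal put
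\[
\F^{\mathfrak a}=\{w\in\F[\nu]\mid\mathfrak aw=0\}.
\]

\begin{corollary}\label{cor:all}
Let $\s$ be any multicharge and let $\nu\in\Z^\ell$.
\begin{enumerate}
\item[(i)] We have $\F[\nu]\simeq\bigoplus_{\mu\in P}\I(\mu)^{\oplus\dim V(\mu)[\nu]}$. If the $s_j$ are distinct, then $\F[\nu]$ is the injective hull of $L(\nu)$.
\item[(ii)] The map $\mathfrak a\mapsto\F^{\mathfrak a}$ is an order-reversing bijection from the open left ideals in $\A1_\nu$ to the submodules of finite length of $\F[\nu]$. Every submodule is a directed union of these, and
\[
[\F^{\mathfrak a}:L(\mu)]=[\A1_\nu/\mathfrak a:V(\mu)] .
\]
\item[(iii)] We have $\Hom_\U(\F[\nu],\F)=\varprojlim_{\mathfrak a}\A1_\nu/\mathfrak a$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from \eqref{eq:levi} and Theorem~\ref{thm:main}(iii). We have $\F^{\mathfrak a}=\Phi(\A1_\nu/\mathfrak a)$, and by Theorem~\ref{thm:action} these modules form a directed family with union $\F[\nu]$. By Theorem~\ref{thm:main}(iv), the submodules of $\Phi(V)$ correspond to the quotients of $V$, and $\Psi\Phi(V)=V$. This gives (ii) and (iii).
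\end{proof}

\begin{corollary}\label{cor:one}
Let $\F_\K$ be the Fock space of \cite{SS2}, and let $L=\U\ket0$.
\begin{enumerate}
\item[(i)] $\End_\U(\F_\K)$ is the algebra $\Bbbk[[z_1,z_2,\dots]]$ of all formal power series in the $z_k$.
\item[(ii)] The lattice of submodules of $\F_\K$ is isomorphic to the lattice of subspaces of $\Bbbk[x_1,x_2,\dots]$ stable under all $\partial/\partial x_k$. Length corresponds to dimension, and all simple subquotients are isomorphic to $L$.
\item[(iii)] The socle of $\F_\K$ is $L=\bigcap_k\ker z_k$. For $n\ge0$, the $(n+1)$-st layer of the socle filtration is a direct sum of copies of $L$, indexed by the partitions with exactly $n$ parts.
\item[(iv)] $\F_\K$ is the injective hull of $L$ in $\T_{(0)}$. It is indecomposable and has no simple quotient. In particular it is not finitely generated.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\A1_0=\HH=\Bbbk[z_1,z_2,\dots]$, and an ideal is open if and only if it contains some $\HH_{>n}$. So (i) follows from Corollary~\ref{cor:all}(iii).

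Identify the graded dual of $\HH$ with $\Bbbk[x_1,x_2,\dots]$, letting $z_k$ act as $\partial/\partial x_k$. Taking annihilators matches the open ideals with the finite-dimensional stable subspaces; these are Macaulay's inverse systems. Passing to directed unions in Corollary~\ref{cor:all}(ii) gives (ii).

The socle filtration is determined by the lattice of submodules. On the polynomial side it is the filtration by total degree, which gives (iii). For (iv), use Corollary~\ref{cor:all}(i). A maximal submodule would correspond to a nonzero quotient of $\Bbbk[x_1,x_2,\dots]$ killed by all derivatives. There is none, because $\partial/\partial x_1$ is surjective.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:main} fails without (T3), already for $\s=(0)$. Consider $L^\vee(0)$. A homogeneous form is supported on configurations with a fixed function $\bar p$, which gives (T2). Condition (T1) also holds: $F_J^n$ raises $\bar p$ by at most $n$, whereas $n$ extra beads in one column force $\bar p\ge\binom n2$.

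Every nonzero submodule of $L^\vee(0)$ contains $L$. To see this, take a nonzero weight vector $\phi$ in the submodule. Choose a monomial in the $F_J$, of maximal degree, whose value on $\ket0$ is not killed by $\phi$. Its image under $\Omega$ takes $\phi$ to a nonzero multiple of the vacuum.

Finally, let $\Lambda$ be the weight of the vacuum. The space $(\F_\K)_{\Lambda,1}$ is infinite-dimensional, and $L_{\Lambda,1}$ is the kernel of $z_1$ on it, of codimension at most one. The full dual $L^\vee(0)_{\Lambda,1}$ therefore has strictly larger dimension than $(\F_\K)_{\Lambda,1}$. So $L^\vee(0)$ is a proper essential extension of $\F_\K$ satisfying (T1) and (T2).
\end{remark}

\end{document}
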